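\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\opt}{\operatorname{opt}}
\newcommand{\rcap}{\operatorname{cap}}
\newcommand{\cg}{\operatorname{cong}}
\newcommand{\med}{\operatorname{med}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Gl}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}

\title{Rerouting flows locally when many links fail}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how much capacity it costs to reroute flow \emph{locally} when several links of a network fail. In a local scheme, every node follows a fixed rule and sees only the failures of its own links. We compare such schemes with global rerouting, in which all flow is optimized anew once the failures are known. Polylogarithmic congestion bounds for local schemes were previously known for special topologies, such as complete graphs and Clos networks.

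We show that locality costs only a polylogarithmic factor in every undirected network. Given $m$ links with arbitrary capacities and a number~$k$, we compute in polynomial time a randomized local scheme that has short packet headers and does not depend on the demands. If a multicommodity demand can be routed globally after any $k$ failures, then after any $k$ failures the scheme delivers all of it with congestion $O(\log^{17} m)$. The number $k$ is arbitrary, and it is the same on both sides of the comparison. In fact, a cut condition on the demand suffices. For a single commodity, one scheme works for all $k$ at once. Finally, we show that a loss of $\Omega(\log m)$ is unavoidable even if the demand is known in advance, and that in directed networks the loss can be $\Omega(k)$.
\end{abstract}

\section{Introduction}

Networks are commonly dimensioned so that they can carry their traffic after any $k$ links have failed. Spare capacity alone does not restore service, however. The flow that fits into the damaged network depends on the whole set of failures, and it takes time to collect this set, compute the flow, and install it. Fast rerouting therefore uses rules that are fixed in advance and executed where a failure is noticed. Such a rule must pick a detour without knowing whether the detour has failed too, or what other traffic is being pushed onto it.

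Matuschke, McCormick, and Oriolo~\cite{MMO} studied local restoration of a single $s$-$t$-flow in a capacitated digraph. In their \emph{reroutable flows}, only interrupted flow is moved, and it continues from the point of interruption. For one failure they obtain a $2$-approximation and a flow/cut gap of~$2$. For two or more failures they prove NP-hardness and give no algorithm, although their reroutings may depend on the entire failure set. Here we allow any number of failures and commodities, withhold the knowledge of remote failures, and ask how much capacity is lost. We first make this question precise.

\paragraph{Networks and demands}
Let $G=(V,E)$ be a connected undirected multigraph with rational capacities $u(e)>0$. We set $m:=\max\{|E|,4\}$ and let $U:=u_{\max}/u_{\min}$ be the ratio of the largest to the smallest capacity. A \emph{demand} $d$ assigns a value $d(s,t)\ge0$ to every ordered pair of distinct nodes, called a \emph{commodity}. For $S\subseteq V$, let $\delta(S)$ be the set of links with exactly one end in $S$, and let $d(S)$ be the total demand of the commodities with exactly one node in $S$. The \emph{congestion} of a flow is the largest ratio of load to capacity on a link, where both directions count towards the load.

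\paragraph{Global rerouting}
For $0\le k<|E|$, let $\opt_k(d)$ be the least number $\lambda$ such that, for every $F\subseteq E$ with $|F|\le k$, the demand $d$ can be routed in $G-F$ with congestion at most~$\lambda$. The \emph{robust capacity} of a cut is
\[
\rcap_k(S):=\min\{u(\delta(S)\setminus F)\,:\,|F|\le k\}.
\]
We say that $d$ satisfies the \emph{$k$-cut condition} if $d(S)\le\rcap_k(S)$ for all $S\subseteq V$. This is necessary for $\opt_k(d)\le1$.

\paragraph{Local rerouting}
A \emph{local scheme} gives every node a fixed randomized rule. The rule reads the source, destination, and header of a packet, the link on which it arrived, and the set of failed links incident to the node. It returns a working incident link and a new header. Nodes keep no state, and the set $F$ of failed links does not change while packets are routed. The \emph{load} of a link $e$ is
\[
\sum_{s,t}d(s,t)\cdot\mathbb{E}\big[\text{number of times an $s$-$t$-packet traverses }e\big].
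\]
Thus randomization amounts to splitting flow, and every unsuccessful attempt is paid for. We write $\cg(d,F)$ for the resulting congestion. It is infinite unless every commodity of positive demand is delivered with probability one. A scheme is \emph{$c$-competitive} for $k$ failures if $\cg(d,F)\le c\cdot\opt_k(d)$ for all $d$ and all $F$ with $|F|\le k$.

\subsection{Our results}

\paragraph{Competitive local rerouting (Section~\ref{sec:general})}
Our main result, Theorem~\ref{thm:main}, is that every undirected network has an $O(\log^{17}m)$-competitive local scheme for every~$k$. It can be computed in polynomial time and uses headers of $O(\log m+\log\log U)$ bits. The guarantee holds even against the $k$-cut condition, so it is also a max flow/min cut theorem for local rerouting. The scheme can be combined with any nominal flow in such a way that flow which meets no failure is left untouched.

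Two obstacles have to be overcome. The failures may remove almost all of a cut, so the network need not have any slack. Moreover, a packet may need $k$ attempts, and restarting each of them at the source could multiply the load by~$k$. We let packets perform random walks on precomputed paths. The load of such a walk is governed by an effective conductance rather than by the number of attempts.

\paragraph{Robust cuts and a single commodity (Section~\ref{sec:single})}
The first half of the proof shows that, for suitable paths, a small conductance after the failures is always explained by a cut of small robust capacity. This already gives ratio $O(\log^{10}m)$ for a single commodity, with one scheme for all~$k$. The second half, in Section~\ref{sec:general}, shows how many commodities can share these paths.

\paragraph{Lower bounds (Section~\ref{sec:lower})}
There are undirected networks with $m=O(k^2)$ in which every local scheme loses a factor $\Omega(\log k)$, even for a fixed single-sink demand. The worst-case cost of locality is therefore $\log^{\Theta(1)}m$. In directed networks of size polynomial in $k$, the loss can be $\Omega(k)$ for a single commodity. Both bounds allow headers of any size.

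\medskip
We have not optimized the exponents. Our guarantees concern congestion, and the detours of individual packets may be long.

\subsection{Related work}

Capacity reservation against link failures was studied by Brightwell et al.~\cite{BOS} and, with local restoration, by Chekuri et al.~\cite{CGKNR}. In traffic engineering, protection against failures is computed by linear programming~\cite{ABC,FFC,R3}. These methods optimize within a restricted class of responses. We are not aware of a polylogarithmic bound on their loss against unrestricted rerouting when $k$ is arbitrary.

Work on local failover has mainly addressed connectivity; see Chiesa et al.~\cite{Chiesa}. Regarding load, deterministic header-free schemes are subject to lower bounds that are polynomial in the number of failures~\cite{BS,PST}, and Foerster et al.~\cite{CASA} balance detours over arc-disjoint arborescences. The results closest to ours are due to Bankhamer, Els\"asser, and Schmid. For traffic to a single destination, they obtain randomized schemes with near-optimal load in complete graphs~\cite{BES1} and Clos networks~\cite{BES2}. Their model is stricter than ours, since flows are unsplit and headers carry little or no rewritable information, so our theorem does not subsume theirs. To the best of our knowledge, no polylogarithmic guarantee was known for general networks, even with headers and splitting.

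For $k=0$ our problem is oblivious routing, for which R\"acke obtained ratio $O(\log^3 n)$~\cite{R02} and then the optimal $O(\log n)$~\cite{R08}. We use the decomposition trees of Harrelson, Hildrum, and Rao~\cite{HHR}, together with R\"acke's way of routing along such a tree. Tree embeddings with capped capacities have been used in fault-tolerant network design~\cite{CLLZ,CJ}, where the losses are polynomial in~$k$. Chuzhoy and Parter~\cite{CP} show that well-connected graphs of large minimum degree keep their routing properties under failures. Truncating capacities is the standard device for multiroute flows~\cite{AO}. Shortcut paths were used to reduce effective resistance by Anari and Oveis Gharan~\cite{AOG}, and to reduce the number of steps of a flow by Haeupler et al.~\cite{HHLRS}.

Finally, minimizing $\rcap_k$ over $s$-$t$-cuts is the network flow interdiction problem, for which a subpolynomial approximation would yield one for Densest $k$-Subgraph~\cite{CZ}. Our schemes avoid this difficulty because they never estimate $\opt_k(d)$.

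\section{Path systems, random walks, and\\ decomposition trees}\label{sec:tools}

This section provides the two ingredients of our schemes: a random walk that can be executed locally, and the paths on which it runs.

\subsection{Random walks on damaged paths}

\paragraph{Path systems}
A \emph{path system} $\cW$ is a finite multiset of simple paths in $G$ with positive weights. Path systems can be added and multiplied by positive numbers. We write $\cW(e)$ for the total weight of the paths containing~$e$. A random path is regarded as a path system whose weights are its probabilities.

Fix a set $F$ of failed links. The \emph{segments} of a path are its maximal subpaths that avoid $F$ and contain at least one link. They inherit the weight of the path. The \emph{energy} of a \emph{potential} $\varphi\colon V\to\mathbb{R}$ is
\[
\En_{\cW}(\varphi):=\sum c\cdot(\varphi(v)-\varphi(v'))^2,
\]
where the sum is over all segments, and $c$ and $v,v'$ denote the weight and the ends of the segment. The \emph{conductance} between $s$ and $t$ is the least energy of a potential with $\varphi(s)=0$ and $\varphi(t)=1$.

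\paragraph{The walk}
Let $\gamma\ge0$. The \emph{$(\cW,\gamma)$-walk} from $s$ to $t$ starts at~$s$. At a node $v$, it picks a segment with an end at $v$, with probability proportional to its weight, and follows it to its other end. At $s$ there is one more option, of weight $\gamma$, which is to \emph{quit}. The walk stops when it quits or when a segment takes it to~$t$. Delivering a packet that passes $t$ inside a segment can only lower the loads, so we ignore this possibility.

The walk is a local scheme. A path has a segment ending at $v$ exactly if one, and only one, of its links at $v$ is working, and $v$ can check this. The header stores the current path and the direction of travel.

\begin{lemma}\label{lem:walk}
Let $\kappa$ be the conductance between $s$ and $t$, and assume $\kappa+\gamma>0$. The $(\cW,\gamma)$-walk stops almost surely, and it quits with probability $\gamma/(\kappa+\gamma)$. It traverses each link $e$ at most $2\cW(e)/(\kappa+\gamma)$ times in expectation.
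\end{lemma}
\begin{proof}
View the segments as conductors, and attach a new node to $s$ with conductance~$\gamma$. Ground this node and $t$, and let a unit current enter at~$s$. The voltages satisfy $0\le g(v)\le g(s)=1/(\kappa+\gamma)$. The expected number of times that the walk leaves $v$ along a given conductor of weight $c$ is $c\,g(v)$; see~\cite[Chapter~2]{LP}. The claims follow, since a link lies in at most one segment of each path.
\end{proof}

\subsection{Truncated capacities and their trees}

\paragraph{Scales}
A \emph{scale} is a number $\theta=2^i$ with $i\in\mathbb{Z}$. Define
\[
u_\theta(e):=\begin{cases}\min\{u(e),\theta\}&\text{if }u(e)\ge\theta/m^2,\\ 0&\text{otherwise.}\end{cases}
\]
Let $G_\theta$ be the network with capacities $u_\theta$, in which the links with $u_\theta(e)=0$ are \emph{dropped}. The dropped links have total capacity at most $\theta/m$. Summing separately over $\theta\le u(e)$ and $u(e)<\theta\le m^2u(e)$ gives
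\begin{equation}\label{eq:scales}
\sum_\theta u_\theta(e)\le(3+2\log_2m)\,u(e).
\end{equation}

\paragraph{Decomposition trees}
A \emph{decomposition tree} of a network is a rooted tree of node sets, called \emph{clusters}. The root contains all nodes, the leaves are the singletons, and each inner cluster is partitioned into at least two children.

\begin{theorem}[Harrelson, Hildrum, and Rao~\cite{HHR}]\label{thm:HHR}
For a connected network with $n$ nodes and polynomially bounded integer capacities $u$, one can compute in polynomial time a decomposition tree of height $O(\log n)$ with the following property. Every demand $d$ with $d(C)\le u(\delta(C))$ for all clusters $C$ can be routed with congestion $O(\log^2n\log\log n)$.
\end{theorem}

We apply this to every component of $G_\theta$. Its capacities differ by a factor of at most $m^2$, so rescaling and rounding them to small integers costs a factor of at most~$2$. Let $T_\theta$ be the resulting forest, and let $h=O(\log m)$, $h\ge1$, bound the heights for all scales. We write $a=CP$ for the tree edge between a cluster $C$ and its parent $P$, and we set $w(a):=w(C):=u_\theta(\delta(C))$. The next two lemmas are a version of R\"acke's path selection~\cite{R02}.

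\begin{lemma}\label{lem:paths}
There is $\alpha=O(\log^3m\log\log m)$, $\alpha\ge1$, such that for every scale $\theta$ we can compute in polynomial time a probability distribution $\mu_C$ on each cluster $C$, and a random path $\Pi_a$ in $G_\theta$ for each tree edge $a=CP$, satisfying:
\begin{enumerate}
\item[(i)] The two ends of $\Pi_a$ are independent, with distributions $\mu_C$ and $\mu_P$.
\item[(ii)] $\sum_a w(a)\Pr[e\in\Pi_a]\le(\alpha-1)\,u_\theta(e)$ for all $e\in E$.
\end{enumerate}
Each $\Pi_a$ takes $m^{O(1)}$ values.
\end{lemma}
\begin{proof}
For a leaf, $\mu_C$ is the point mass. For an inner cluster $P$ and $v\in P$, let $z_P(v)$ be the $u_\theta$-capacity of the links at $v$ that leave the child of $P$ containing~$v$. Let $\mu_P:=z_P/z_P(P)$. The total $z_P(P)$ is the sum of the weights of the children, so $z_P(P)\ge w(P)$. Also, $z_P(B)\le w(B)$ for every cluster $B\subsetneq P$.

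Consider the demand $\sum_{a=CP}w(C)\,\mu_C\times\mu_P$ and a cluster~$B$. Only terms with $P\supsetneq B$ contain pairs separated by~$B$. Fix such a $P$, and let $C$ be its child containing~$B$. Among the terms with parent $P$, the pairs whose second node lies in $B$ have total demand $z_P(B)\le w(B)$. Those whose first node lies in $B$ have total demand $w(C)\mu_C(B)$. This equals $w(B)$ if $C=B$, and otherwise it is at most $z_C(B)\le w(B)$. Hence $B$ separates demand at most $2h\,w(B)$. By Theorem~\ref{thm:HHR}, the demand can be routed with congestion $O(h\log^2m\log\log m)$. We find such a flow by linear programming and decompose it into paths. The paths that serve the term of $a$ define~$\Pi_a$.
\end{proof}

\begin{lemma}\label{lem:treeroute}
Any demand that can be routed in $G_\theta$ with congestion $1$ can also be routed on walks that each concatenate at most $2h$ paths of $\sum_aw(a)\Pi_a$, in such a way that no path carries more than its weight.
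\end{lemma}
\begin{proof}
For a commodity $(s,t)$, draw a node from $\mu_C$ independently for each cluster $C$ on the tree path from $\{s\}$ to $\{t\}$. Join consecutive nodes by the corresponding $\Pi_a$, conditioned on its ends. The piece for $a$ is then distributed as $\Pi_a$, and the total demand using $a$ is at most $w(a)$.
\end{proof}

Let $\cN_\theta$ consist of $\sum_aw(a)\Pi_a$ and of every link $e$ of $G_\theta$ as a path of weight $u_\theta(e)$. Then
\begin{equation}\label{eq:load}
\cN_\theta(e)\le\alpha\,u_\theta(e)\le\alpha\theta\qquad\text{for all }e\in E.
\end{equation}

\section{Robust cuts and a single commodity}\label{sec:single}

We now relate the energy of a potential after the failures to the robust capacity of cuts. Throughout Sections~\ref{sec:single} and~\ref{sec:general}, we use the notation
\[
K:=k+1,\qquad \ell:=\lceil\log_2K\rceil,\qquad N:=\lceil128\,\alpha\ln(2K)\rceil,\qquad\beta:=144\,hN.
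\]
For a scale $\theta$, we write $\rho:=K\theta$ and $\cH_\theta:=\sum_{j=0}^{\ell}\cN_{2^j\theta}$.

The idea is to look at a short interval of potential values. Almost all failed links may jump over this interval, but each of them uses up a unit of the failure budget. The remaining budget guarantees a flow across the interval that is well spread. For most intervals, the failed links that end inside are too few to destroy this flow.

\begin{lemma}\label{lem:energy}
Let $|F|\le k$, let $\theta$ be a scale, and let $\varphi$ be a potential. Put $A:=\{v:\varphi(v)\le0\}$ and $B:=\{v:\varphi(v)\ge1\}$. If $\rcap_k(S)\ge\rho$ for all $S$ with $A\subseteq S\subseteq V\setminus B$, then $\En_{\cH_\theta}(\varphi)\ge\rho/\beta$.
\end{lemma}

\begin{proof}
Divide $[0,1]$ into $N$ open intervals of length $1/N$. A failed link \emph{spans} an interval $J=(x,y)$ if one of its ends has potential at most $x$ and the other at least~$y$. It \emph{touches} $J$ if one of its ends has potential in~$J$. Let $K-\sigma(J)$ be the number of failed links that span $J$, so that $1\le\sigma(J)\le K$. Let $\tau(J)$ be the number that touch~$J$. We call $J$ \emph{quiet} if $\tau(J)\le\sigma(J)/(8\alpha)$.

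\smallskip
\textit{Step 1: At least $N/2$ intervals are quiet.}
Let $p(x)-1$ be the number of failed links with both potentials at most $x$, and let $q(x)-1$ be the number with both potentials at least~$x$. For $J=(x,y)$, the links counted by $p(x)$ or $q(y)$ do not span~$J$. Since $|F|\le K-1$, this gives $\sigma(J)\ge\max\{p(x),q(y)\}$. Furthermore,
\[
\tau(J)\le\big(p(y)-p(x)\big)+\big(q(x)-q(y)\big).
\]
So $J$ is quiet unless $p(y)/p(x)$ or $q(x)/q(y)$ exceeds $1+1/(16\alpha)$. Both functions are monotone with values in $[1,K]$, and $\ln(1+1/(16\alpha))\ge1/(32\alpha)$. Hence at most $64\alpha\ln K\le N/2$ intervals are not quiet.

\smallskip
\textit{Step 2: A flow across a quiet interval.}
Fix a quiet interval $J=(x,y)$ and write $\sigma:=\sigma(J)$. Let $\theta'$ be the scale with $\rho/\sigma\le\theta'<2\rho/\sigma$. Since $\theta\le\rho/\sigma\le K\theta$, the system $\cN_{\theta'}$ is part of~$\cH_\theta$. Let $G'$ be $G_{\theta'}$ without the failed links that span~$J$. We claim that $G'$ admits a flow of value $\rho/2$ from $A$ to~$B$.

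Consider any $S$ with $A\subseteq S\subseteq V\setminus B$, and remove the spanning links from $\delta(S)$. If at least $\sigma$ of the remaining links have $u(e)\ge\theta'$, then the cut has capacity at least $\sigma\theta'\ge\rho$ in~$G'$. Otherwise, remove these links as well. At most $(K-\sigma)+(\sigma-1)=k$ links have then been removed, so the rest have total capacity at least $\rcap_k(S)\ge\rho$. None of them is truncated at scale $\theta'$, and the dropped ones have total capacity at most $\theta'/m\le\rho/2$. The claim follows from the max flow/min cut theorem.

\smallskip
\textit{Step 3: The flow forces energy.}
Decompose the flow into paths, and let $J'$ be the closed middle third of~$J$. If a flow path visits a node with potential in $J'$, keep only its suffix from such a node to~$B$. These suffixes form a feasible multicommodity flow in $G_{\theta'}$, and we replace them by the walks of Lemma~\ref{lem:treeroute}. Every other flow path contains a link from below $J'$ to above $J'$, and we keep only this link. We obtain walks of total weight $\rho/2$ that use no path of $\cN_{\theta'}$ beyond its weight.

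Discard the walks that contain a failed link touching~$J$. By \eqref{eq:load}, their weight is at most
\[
\tau(J)\,\alpha\theta'\le\frac{\sigma}{8\alpha}\cdot\alpha\cdot\frac{2\rho}{\sigma}=\frac\rho4 .
\]
Let $\psi_J(v):=\min\{y,\max\{x,\varphi(v)\}\}$. We show that each remaining walk begins with at most $2h$ segments along which $\psi_J$ changes by at least $1/(3N)$ in total.
\begin{enumerate}
\item[(i)] Suppose the walk is a single link from below $J'$ to above $J'$. If this link had failed, it would span or touch $J$, and both are excluded. So it is a segment, and $\psi_J$ changes by at least $1/(3N)$ along it.
\item[(ii)] Suppose the walk leads from a node with potential in $J'$ to~$B$. Follow it up to its first failed link, or to its end if there is none. The part traversed consists of at most $2h$ segments. It ends at a node with potential outside $J$, because the failed link does not touch~$J$. Again $\psi_J$ changes by at least $1/(3N)$.
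\end{enumerate}
By the Cauchy--Schwarz inequality,
\[
\En_{\cH_\theta}(\psi_J)\ge\frac\rho4\cdot\frac1{2h}\cdot\frac1{9N^2}=\frac{\rho}{72\,hN^2}.
\]
The intervals are disjoint, so $\sum_J(\psi_J(v)-\psi_J(v'))^2\le(\varphi(v)-\varphi(v'))^2$ for all nodes $v,v'$. Summing over the quiet intervals gives $\En_{\cH_\theta}(\varphi)\ge\rho/(144\,hN)$.
\end{proof}

\begin{theorem}\label{thm:single}
For every undirected network, one can compute in polynomial time a local scheme with the following property for all $k$ simultaneously. If $d$ consists of one commodity and satisfies the $k$-cut condition, then $\cg(d,F)=O(\log^{10}m)$ for all $F$ with $|F|\le k$.
\end{theorem}
\begin{proof}
Let $\cW$ be the sum of the systems $\cN_\theta$ over all scales $\theta\ge u_{\min}/(2m)$. Only $O(\log(mU))$ of them are nonempty. Every packet performs the $(\cW,0)$-walk.

Let $(s,t)$ be the commodity and let $D$ be the least robust capacity of an $s$-$t$-cut. We may assume $0<d(s,t)\le D$, and then $D\ge u_{\min}$. Choose $\theta$ with $K\theta\le D<2K\theta$. As $K\le m$, the system $\cW$ contains~$\cH_\theta$. By Lemma~\ref{lem:energy}, the conductance between $s$ and $t$ is at least $D/(2\beta)$. By Lemma~\ref{lem:walk}, \eqref{eq:scales}, and \eqref{eq:load}, the load of a link $e$ is at most
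\[
4\beta\,\cW(e)=O(\alpha\beta\log m)\,u(e)=O(\log^{10}m)\,u(e).\qedhere
\]
\end{proof}

\section{Arbitrary demands}\label{sec:general}

In the scheme above, one commodity may spread over the entire network. With many commodities, the loads would add up. We therefore give each commodity some paths of its own and only a small share of the others. The share is doubled whenever the packet does not get through.

\begin{theorem}\label{thm:main}
Given an undirected network and $k$, one can compute in polynomial time a local scheme with headers of $O(\log m+\log\log U)$ bits such that
\[
\cg(d,F)=O(\log^{17}m)
\]
for every demand $d$ satisfying the $k$-cut condition and every $F$ with $|F|\le k$. In particular, the scheme is $O(\log^{17}m)$-competitive for $k$ failures.
\end{theorem}

\subsection{The scheme}

Consider a scale $\theta$, and recall that $\rho=K\theta$. An edge $a$ of $T_\theta$ is \emph{light} if $w(a)<\rho$, and \emph{heavy} otherwise. A commodity $(s,t)$ is \emph{active} if $s$ and $t$ are joined in $G$ by a path of links of capacity at least $\theta/m$. An active commodity has a \emph{tree path} from $\{s\}$ to $\{t\}$ in $T_\theta$, with at most $2h$ edges. Let $L_{st}$ be the set of light edges on this path, and define
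\[
\cW_\theta^{st}:=h\sum_{a\in L_{st}}\Pi_a+\frac\beta\rho\,\cH_\theta .
\]

Let $\theta_{\max}$ be the smallest scale above $m\,u_{\max}$, and let $\theta_{\min}$ be the largest scale with $600\alpha^2K\theta_{\min}<u_{\min}$. A packet from $s$ to $t$ goes through the \emph{phases} $\theta=\theta_{\max},\theta_{\max}/2,\dots,\theta_{\min}$ until it is delivered. If $(s,t)$ is not active at scale $\theta$, the phase is skipped. Otherwise the packet performs the $(\cW^{st}_\theta,1/96)$-walk. A walk can only quit at $s$, so every phase starts there. The last phase is repeated as often as necessary.

There are $O(\log(mU))$ phases, and each uses $m^{O(1)}$ paths. The header stores the phase, the current path, and the direction. This proves the claims on running time and header size.

\subsection{The demand left behind by a phase}

Fix a demand $d$ satisfying the $k$-cut condition, a set $F$ with $|F|\le k$, and a scale~$\theta$. We first show that the commodities can afford their own paths.

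\begin{lemma}\label{lem:light}
The inactive commodities have total demand at most~$\theta$. For every light edge $a$, the active commodities whose tree path contains $a$ have total demand at most $2w(a)$.
\end{lemma}
\begin{proof}
Delete from $G$ the links of capacity less than $\theta/m$. Their total capacity is at most~$\theta$. Summing the cut condition over the resulting components proves the first claim.

Let $a=CP$ be a light edge on the tree path of an active commodity. Then $\delta(C)$ contains a link of capacity at least $\theta/m$, so $w(a)\ge\theta/m$. Since $w(a)<K\theta$, at most $k$ links of $\delta(C)$ have capacity at least~$\theta$. The others are either counted fully in $w(a)$ or dropped. Hence $d(C)\le\rcap_k(C)\le w(a)+\theta/m\le2w(a)$.
\end{proof}

A commodity $(s,t)$ is \emph{good} if it is active and the conductance between $s$ and $t$ in $\cW_\theta^{st}$ is at least $1/32$. This depends on $\theta$ and $F$, but not on~$d$. By Lemma~\ref{lem:walk}, the packet of a good commodity quits the phase with probability at most~$1/4$.

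The next lemma rests on the fact that, however large $k$ is, the failures seriously affect only $O(\alpha)$ heavy edges. A few potentials therefore suffice to account for nearly all commodities that are not good.

\begin{lemma}\label{lem:good}
The commodities that are not good have total demand at most $600\alpha^2\rho$.
\end{lemma}

\begin{proof}
Call a tree edge $a$ \emph{damaged} if $\Pi_a$ meets $F$ with probability more than $1/8$, and \emph{intact} otherwise. By \eqref{eq:load}, the damaged edges have total weight at most $8k\alpha\theta\le8\alpha\rho$. So at most $8\alpha$ heavy edges are damaged. We set aside the inactive commodities and those with a damaged light edge on their tree path. By Lemma~\ref{lem:light}, their demand is at most
\begin{equation}\label{eq:aside}
\theta+16\alpha\rho .
\end{equation}

\textit{Step 1: Medians change little along intact edges.}
For a potential $\varphi$, let $\med_C$ be the median of $\varphi$ under $\mu_C$. If the median is not unique, take the midpoint of all medians, so that $\med_C$ commutes with affine changes of~$\varphi$. For $a=CP$ let $\Delta_a:=|\med_C-\med_P|$. We abbreviate
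\[
\Gl(\varphi):=\frac\beta\rho\,\En_{\cH_\theta}(\varphi).
\]
The ends of $\Pi_a$ are independent, so their potentials differ by at least $\Delta_a$ with probability at least~$1/4$. If $a$ is intact, then with probability at least $1/8$ this happens and $\Pi_a$ avoids~$F$. Hence
\begin{equation}\label{eq:median}
\Delta_a^2\le8\,\En_{\Pi_a}(\varphi)\qquad\text{for every intact }a.
\end{equation}
Since $\cH_\theta$ contains $\sum_aw(a)\Pi_a$, it follows that
\begin{equation}\label{eq:sum}
\sum_{a\text{ intact}}w(a)\Delta_a^2\le\frac{8\rho}{\beta}\,\Gl(\varphi),
\qquad\text{and so}\qquad
\sum_{a\text{ intact, heavy}}\Delta_a^2\le\frac8\beta\,\Gl(\varphi).
\end{equation}

Consider a commodity $(s,t)$ that was not set aside. If its tree path has a damaged edge, let $P$ be the cluster at which the first damaged edge begins, and let $Q$ be the cluster at which the last one ends. We call $(P,Q)$ the \emph{gap} of the commodity. Both clusters are ends of damaged heavy edges, so there are at most $(16\alpha)^2$ possible gaps. Let $\Lambda$ be the sum of $\Delta_a$ over the intact edges of the tree path. If there is no gap, then $|\varphi(s)-\varphi(t)|\le\Lambda$. Otherwise
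\begin{equation}\label{eq:ends}
|\varphi(s)-\med_P|+|\varphi(t)-\med_Q|\le\Lambda .
\end{equation}
All edges in $L_{st}$ are intact. By the Cauchy--Schwarz inequality and \eqref{eq:sum},
\begin{equation}\label{eq:Lambda}
\Lambda^2\le2h\Big(\sum_{a\in L_{st}}\Delta_a^2+\frac8\beta\,\Gl(\varphi)\Big).
\end{equation}
A gap $(P,Q)$ is \emph{wide} if some potential $\varphi$ has $\Gl(\varphi)<1$ and $|\med_P-\med_Q|\ge3$.

\smallskip
\textit{Step 2: Commodities without a wide gap are good.}
If $(P,Q)$ is not wide, then rescaling shows that $|\med_P-\med_Q|\le3\sqrt{\Gl(\varphi)}$ for all~$\varphi$. So a commodity without a wide gap satisfies $|\varphi(s)-\varphi(t)|\le\Lambda+3\sqrt{\Gl(\varphi)}$ for all~$\varphi$. Using \eqref{eq:Lambda}, \eqref{eq:median}, and $\beta\ge32h$, we obtain
\begin{align*}
(\varphi(s)-\varphi(t))^2&\le2\Lambda^2+18\,\Gl(\varphi)\\
&\le32h\sum_{a\in L_{st}}\En_{\Pi_a}(\varphi)+19\,\Gl(\varphi)\;\le\;32\,\En_{\cW_\theta^{st}}(\varphi).
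\end{align*}
Thus the conductance is at least $1/32$.

\smallskip
\textit{Step 3: Each wide gap belongs to demand at most $2\rho$.}
Let $(P,Q)$ be wide, and fix a potential $\varphi$ that shows this. After negating and shifting it if necessary, we have $\Gl(\varphi)<1$, $\med_P=-1$, and $\med_Q\ge2$. We split the commodities with this gap into two groups.

The first group consists of those with $\varphi(s)\le0$ and $\varphi(t)\ge1$. If its demand were at least $\rho$, the $k$-cut condition would give the hypothesis of Lemma~\ref{lem:energy}, and hence $\Gl(\varphi)\ge1$. So its demand is less than~$\rho$.

Every other commodity with this gap has $\Lambda>1$ by \eqref{eq:ends}. Then \eqref{eq:Lambda} and $\beta\ge32h$ give $\sum_{a\in L_{st}}\Delta_a^2>1/(4h)$. Multiply this by $d(s,t)$ and sum over the group. By Lemma~\ref{lem:light} and \eqref{eq:sum}, the demand of the group is at most
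\[
4h\sum_{a\text{ intact}}2w(a)\Delta_a^2\le\frac{64h\rho}{\beta}\le\rho .
\]

Together with \eqref{eq:aside}, the demand that is not good is at most $\theta+16\alpha\rho+2\rho(16\alpha)^2\le600\alpha^2\rho$.
\end{proof}

\subsection{Summary of the bounds}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first show that all flow is delivered. Let $d(s,t)>0$. Every $s$-$t$-cut has positive robust capacity, and hence robust capacity at least $u_{\min}$. So the demand that consists of $u_{\min}$ units of this one commodity satisfies the $k$-cut condition. Applying Lemma~\ref{lem:good} to it shows that $(s,t)$ is good at scale $\theta_{\min}$. Thus a packet that enters the last phase is delivered almost surely, after at most $4/3$ attempts in expectation.

Let $M_\theta$ be the expected demand that has not been delivered when phase $\theta$ begins. We claim that
\begin{equation}\label{eq:mass}
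M_\theta\le2400\,\alpha^2K\theta .
\end{equation}
No commodity is active at scale $\theta_{\max}$, so \eqref{eq:mass} holds there by Lemma~\ref{lem:light}. For the later phases it follows by induction, since Lemma~\ref{lem:good} gives
\[
M_{\theta/2}\le600\,\alpha^2K\theta+\tfrac14M_\theta .
\]

By Lemma~\ref{lem:walk}, one attempt in phase $\theta$ traverses a link $e$ at most $192\,\cW_\theta^{st}(e)$ times in expectation. We sum over all commodities, using Lemma~\ref{lem:light} for the first term of $\cW_\theta^{st}$ and \eqref{eq:mass} for the second. With \eqref{eq:load}, the load of $e$ in phase $\theta$ is at most
\[
\frac43\cdot192\,\Big(2h\alpha\,u_\theta(e)+2400\,\alpha^3\beta\sum_{j=0}^{\ell}u_{2^j\theta}(e)\Big).
\]
Summing over the phases with \eqref{eq:scales}, we find that the congestion is
\[
O\big(\alpha^3\beta\,(\ell+1)\log m\big)=O\big(\alpha^4h\log^2(2K)\log m\big)=O(\log^{17}m).
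\]
Loads are linear in $d$, and $d/\opt_k(d)$ satisfies the $k$-cut condition whenever $0<\opt_k(d)<\infty$. This proves the last statement of the theorem.
\end{proof}

Let $\operatorname{cut}_k(d)$ be the least $\lambda$ with $d(S)\le\lambda\rcap_k(S)$ for all $S\subseteq V$. The traffic produced by a local scheme is a routing of $d$ in $G-F$, so we obtain the following chain of bounds.

\begin{corollary}
The scheme of Theorem~\ref{thm:main} satisfies, for every demand $d$,
\[
\operatorname{cut}_k(d)\le\opt_k(d)\le\max_{|F|\le k}\cg(d,F)\le O(\log^{17}m)\cdot\operatorname{cut}_k(d).
\]
\end{corollary}

\begin{remark}
Suppose that a nominal path flow for $d$ with congestion $\lambda_0$ is prescribed. A packet can first follow a nominal path, which is recorded in its header. If it meets a failed link, it retraces this path and starts our scheme at its source. The interrupted demand is at most $d$, so the congestion is at most $2\lambda_0+O(\log^{17}m)\opt_k(d)$. As required in~\cite{MMO}, flow on paths that avoid $F$ is not changed. For a single commodity we may use Theorem~\ref{thm:single} instead. Hence, in an undirected network, the largest $s$-$t$-flow that can be rerouted locally under $k$ failures is within a factor $O(\log^{10}m)$ of the least robust capacity of an $s$-$t$-cut.
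\end{remark}

\section{Lower bounds}\label{sec:lower}

We now show that some loss is unavoidable. In both constructions, the scheme may depend on the demand and may use arbitrary headers. As in~\cite{BES2}, only links at the destination are made to fail. These failures select which flow has to enter the rest of the network. There we adapt known bad instances for oblivious routing, namely the expander instance of Goyal, Olver, and Shepherd~\cite{GOS} and the directed instance of Azar et al.~\cite{ACFKR}.

\paragraph{Bundles}
A \emph{bundle} consists of $2k$ parallel links of capacity $1/k$. It has capacity $2$, and it retains capacity at least $1$ after any $k$ failures. An \emph{uplink} is a single link of capacity $1$ to the destination~$t$.

\subsection{Undirected networks}

\begin{theorem}\label{thm:lower}
For every sufficiently large $k$, there are an undirected network with $O(k^2)$ links and a single-sink demand $d$ with $\opt_k(d)=O(1)$ such that every local scheme has $\cg(d,F)=\Omega(\log k)$ for some $F$ with $|F|\le k$.
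\end{theorem}
\begin{proof}
Let $X$ be a $3$-regular graph on $2k$ nodes in which every set $S$ of at most $k$ nodes has at least $\varepsilon|S|$ boundary edges. Such graphs exist for an absolute constant $\varepsilon>0$~\cite{Bol}. Replace every edge of $X$ by a bundle. Give every node $v$ of $X$ an uplink to a new node $t$, and set $d(v,t):=1$.

After any $k$ failures, the set $A$ of nodes that have lost their uplink has size at most~$k$. By the max flow/min cut theorem, each node of $A$ can send one unit to the other nodes of $X$, with at most $1/\varepsilon$ on each bundle. Each of those nodes receives at most $3/\varepsilon$. Hence $\opt_k(d)\le1+3/\varepsilon$.

Now fix a local scheme of finite congestion, and let $r:=\lfloor\log_2(k/3)\rfloor$. A ball of radius $r$ in $X$ has at most $k$ nodes. For each source $v$, consider the first $r$ hops of its packet when the uplinks in the ball around $v$ fail. These hops form a random walk in~$X$. By locality, each such walk has the same probability under any set of failed uplinks that includes those of its nodes.

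The $2k$ sources make $2kr$ hops on $3k$ bundles, so some bundle is traversed at least $2r/3$ times in expectation. Let $z$ be one of its ends. Every walk of $r$ hops that uses the bundle stays within distance $r$ of~$z$. If the uplinks of this ball fail, the bundle therefore has load at least $2r/3$, and the congestion is at least $r/3$.
\end{proof}

\subsection{Directed networks}

Local schemes and $\opt_k$ are defined in the same way for digraphs, with bundles and uplinks consisting of arcs.

\begin{theorem}
For every $k\ge1$, there are a directed network with $O(k^5)$ arcs and a single-commodity demand $d$ with $\opt_k(d)\le2$ such that every local scheme has $\cg(d,F)\ge k/6$ for some $F$ with $|F|\le k$.
\end{theorem}
\begin{proof}
Let $n:=20k^3$. Let $Y$ be a random multigraph with $n$ nodes and $kn$ edges, in which all ends of all edges are chosen uniformly and independently. The probability that some set of $j\le k$ nodes spans at least $2j$ edges is at most
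\[
\sum_{j=1}^k\binom nj\binom{kn}{2j}\Big(\frac jn\Big)^{4j}\le\sum_{j=1}^k\Big(\frac{\mathrm{e}^3k^2j}{4n}\Big)^j\le\sum_{j\ge1}\Big(\frac{\mathrm{e}^3}{80}\Big)^j<1 .
\]
Fix $Y$ without such a set. By Hall's theorem, any $k$ edges of $Y$ can each be assigned to one of their ends so that no node receives more than two.

The network has nodes $s$ and $t$, the nodes $y$ of $Y$, and a node $x_g$ for each edge $g$ of~$Y$. There are bundles from $s$ to each $x_g$, from $x_g$ to each end of $g$, and from each $y$ to~$t$. Every $x_g$ also has an uplink. Set $d(s,t):=kn$. After any $k$ failures, we send one unit to each $x_g$. It continues on the uplink if that works, and otherwise through the end assigned to~$g$. This shows $\opt_k(d)\le2$.

Fix a local scheme of finite congestion, and suppose that only uplinks fail. Let $f(g,y)$ be the flow sent through $x_g$ to $y$ when the uplink of $x_g$ has failed. By locality it does not depend on the other uplinks, and $\sum_{g,y}f(g,y)=kn$. Let $b(y)$ be the sum of the $k$ largest values $f(g,y)$. Then $\sum_gf(g,y)\le(1+\deg(y)/k)\,b(y)$, and $\sum_y(1+\deg(y)/k)=3n$. So some node $y$ has $b(y)\ge k/3$. Failing the corresponding $k$ uplinks puts load at least $k/3$ on the bundle from $y$ to $t$, which has capacity~$2$.
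\end{proof}

\begin{remark}
Theorems~\ref{thm:main} and~\ref{thm:lower} determine the cost of locality in undirected networks up to the exponent of $\log m$. It remains open whether, for a demand known in advance, a bound polylogarithmic in $k$ alone is possible.
\end{remark}

\begin{thebibliography}{99}\small
\bibitem{AO} C.~C. Aggarwal and J.~B. Orlin. On multiroute maximum flows in networks. \emph{Networks} 39, 2002.
\bibitem{AOG} N.~Anari and S.~Oveis Gharan. Effective-resistance-reducing flows, spectrally thin trees, and asymmetric TSP. \emph{FOCS}, 2015.
\bibitem{ABC} D.~Applegate, L.~Breslau, and E.~Cohen. Coping with network failures: routing strategies for optimal demand oblivious restoration. \emph{SIGMETRICS}, 2004.
\bibitem{ACFKR} Y.~Azar, E.~Cohen, A.~Fiat, H.~Kaplan, and H.~R\"acke. Optimal oblivious routing in polynomial time. \emph{J. Comput. Syst. Sci.} 69, 2004.
\bibitem{BES1} G.~Bankhamer, R.~Els\"asser, and S.~Schmid. Local fast rerouting with low congestion: a randomized approach. \emph{ICNP}, 2019. arXiv:2009.01497.
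\bibitem{BES2} G.~Bankhamer, R.~Els\"asser, and S.~Schmid. Randomized local fast rerouting for datacenter networks with almost optimal congestion. \emph{DISC}, 2021. arXiv:2108.02136.
\bibitem{Bol} B.~Bollob\'as. The isoperimetric number of random regular graphs. \emph{European J. Combin.} 9, 1988.
\bibitem{BS} M.~Borokhovich and S.~Schmid. How (not) to shoot in your foot with SDN local fast failover: a load-connectivity tradeoff. \emph{OPODIS}, 2013.
\bibitem{BOS} G.~Brightwell, G.~Oriolo, and F.~B. Shepherd. Reserving resilient capacity in a network. \emph{SIAM J. Discrete Math.} 14, 2001.
\bibitem{CGKNR} C.~Chekuri, A.~Gupta, A.~Kumar, J.~Naor, and D.~Raz. Building edge-failure resilient networks. \emph{Algorithmica} 43, 2005.
\bibitem{CJ} C.~Chekuri and R.~Jain. Approximation algorithms for network design in non-uniform fault models. \emph{ICALP}, 2023.
\bibitem{CLLZ} Q.~Chen, B.~Laekhanukit, C.~Liao, and Y.~Zhang. Survivable network design revisited: group-connectivity. \emph{FOCS}, 2022.
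\bibitem{CZ} S.~R. Chestnut and R.~Zenklusen. Hardness and approximation for network flow interdiction. \emph{Networks} 69, 2017.
\bibitem{Chiesa} M.~Chiesa, I.~Nikolaevskiy, S.~Mitrovi\'c, A.~Gurtov, A.~Madry, M.~Schapira, and S.~Shenker. On the resiliency of static forwarding tables. \emph{IEEE/ACM Trans. Netw.} 25, 2017.
\bibitem{CP} J.~Chuzhoy and M.~Parter. Fully dynamic algorithms for graph spanners via low-diameter router decomposition. arXiv:2601.20718.
\bibitem{CASA} K.-T. Foerster, Y.-A. Pignolet, S.~Schmid, and G.~Tr\'edan. CASA: congestion and stretch aware static fast rerouting. \emph{INFOCOM}, 2019.
\bibitem{GOS} N.~Goyal, N.~Olver, and F.~B. Shepherd. Dynamic vs.\ oblivious routing in network design. \emph{Algorithmica} 61, 2011.
\bibitem{HHLRS} B.~Haeupler, D.~E. Hershkowitz, J.~Li, A.~Roeyskoe, and T.~Saranurak. Low-step multi-commodity flow emulators. \emph{STOC}, 2024.
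\bibitem{HHR} C.~Harrelson, K.~Hildrum, and S.~Rao. A polynomial-time tree decomposition to minimize congestion. \emph{SPAA}, 2003.
\bibitem{FFC} H.~H. Liu, S.~Kandula, R.~Mahajan, M.~Zhang, and D.~Gelernter. Traffic engineering with forward fault correction. \emph{SIGCOMM}, 2014.
\bibitem{LP} R.~Lyons and Y.~Peres. \emph{Probability on Trees and Networks}. Cambridge University Press, 2016.
\bibitem{MMO} J.~Matuschke, S.~T. McCormick, and G.~Oriolo. Rerouting flows when links fail. \emph{ICALP}, 2017. arXiv:1704.07067.
\bibitem{PST} Y.-A. Pignolet, S.~Schmid, and G.~Tr\'edan. Load-optimal local fast rerouting for dependable networks. \emph{DSN}, 2017.
\bibitem{R02} H.~R\"acke. Minimizing congestion in general networks. \emph{FOCS}, 2002.
\bibitem{R08} H.~R\"acke. Optimal hierarchical decompositions for congestion minimization in networks. \emph{STOC}, 2008.
\bibitem{R3} Y.~Wang, H.~Wang, A.~Mahimkar, R.~Alimi, Y.~Zhang, L.~Qiu, and Y.~R. Yang. R3: resilient routing reconfiguration. \emph{SIGCOMM}, 2010.
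\end{thebibliography}

\end{document}
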